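\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[centering,totalwidth=400pt,totalheight=620pt]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\J}{\mathcal J}
\newcommand{\N}{\mathcal N}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Set}{\mathrm{Set}}
\newcommand{\ob}{\operatorname{ob}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Mndf}{\mathrm{Mnd}_{\mathrm f}(\Cat)}
\newcommand{\Algs}[1]{#1\textnormal{-Alg}_{\mathrm s}}
\newcommand{\TAlgs}{\Algs{T}}
\newcommand{\ff}{/_{\mathrm{ff}}}
\newcommand{\thg}{{\mathord{\text{--}}}}

\title{On pie algebras for arbitrary $2$-monads}
\author{Claude}
\date{Autonomous unpublished manuscript}

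\begin{document}

\begin{abstract}
Bourke and Garner proved that the pie algebras for a $2$-monad are those free at the level of objects, provided that the $2$-monad preserves objective morphisms and satisfies an exactness condition. We characterise the pie algebras for every $2$-monad with rank. Over $\Cat$, $\mathcal V$-$\Cat$ and other ``Boolean'' bases, they are the algebras with a \emph{weak basis}: a system of generators relative to which pseudomorphisms strictify uniquely. For categories internal to a Grothendieck topos, this description is valid for all $2$-monads just when the topos is Boolean; a non-representable form of it is valid over every complete and cocomplete base. We also describe the strongly pie finitary $2$-monads on $\Cat$ and their pie algebras, and answer a question of Bourke and Garner on semiflexible colimits.
\end{abstract}

\maketitle

\section{Introduction}

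A structure borne by a category can be preserved by a functor either strictly or up to coherent isomorphism, and much of two-dimensional monad theory is concerned with comparing the two possibilities. For a $2$-monad $T$ with rank on a complete and cocomplete $2$-category $\C$, Blackwell, Kelly and Power~\cite{BKP} showed that the pseudomorphisms out of an algebra $A$ are classified by strict morphisms out of another algebra $QA$. They called $A$ \emph{flexible} when the canonical map $QA\to A$ has a strict section, and \emph{semiflexible} when it has one up to isomorphism. The flexible algebras were later recognised as the cofibrant objects of a model structure~\cite{Lack07}.

The construction $Q$ is a comonad, and Bourke and Garner~\cite{BG} gave the name \emph{pie algebra} to an algebra admitting strict $Q$-coalgebra structure. Their first main result, \cite[Theorem~3]{BG}, identifies these algebras under three hypotheses. The base $\C$ must have enough discrete objects, so that $T$ induces an ordinary monad $T_d$ on the category $\C_d$ of these. It must have (objective, fully faithful) factorisations which lift to the algebras; over $\Cat$, this means that $T$ preserves functors bijective on objects. Finally, $\C_d$ must have, and $T_d$ must preserve, coreflexive equalisers. The conclusion is that $A$ is pie just when its $T_d$-algebra of objects $jA$ is free. This extends the description of pie weights due to Power and Robinson~\cite{PR} and to Lack and Shulman~\cite{LS}.

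The second hypothesis is a serious restriction. It fails for categories with finite limits, since adjoining a morphism to such a category creates new pullbacks, and so new objects. For the same reason, the treatment of presentations in~\cite[Section~6]{BG} is confined to $2$-monads with discrete arities. Theorems~14, 17 and~20 of~\cite{BG} do apply to every $T$, but they describe the behaviour of a pie algebra without supplying generators for it. The aim of this paper is to find what becomes of freeness at the level of objects when the hypotheses are dropped.

Call $X\to UA$ a \emph{basis} for $A$ if its transpose $FX\to A$ is orthogonal to the fully faithful algebra maps. Under the first two hypotheses, $A$ has a basis just when $jA$ is free. Even over $\Cat$ a pie algebra need not have one~\cite[Proposition~33]{BG}. We therefore define a \emph{weak basis} by asking for orthogonality only to those fully faithful maps which split in $\C$. This is the same as asking that each pseudomorphism out of $A$ have a unique strictification with prescribed behaviour on $X$. We prove that, for \emph{every} $2$-monad with rank on $\Cat$, an algebra is pie just when it has a weak basis. The same is true over $\mathcal V$-$\Cat$, and over any base which is \emph{Boolean} in a sense defined below.

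It is natural to hope that this is true over all bases. We show that it is not, and locate the boundary for internal categories: if $\D$ is a Grothendieck topos, the characterisation holds for all $2$-monads with rank on $\Cat(\D)$ if and only if $\D$ is Boolean. What survives over an arbitrary base is the following statement: $A$ is pie just when the strict sections of a trivial fibration $B\to A$ depend only on the underlying map $UB\to UA$. A weak basis is an object representing this dependence. We also give a criterion for a pie algebra to have a genuine basis, which contains \cite[Theorem~3]{BG} and does not ask that $T$ preserve objectives.

These results have a one-dimensional ancestor in Barr's study~\cite{Barr} of the comonad induced on the algebras for a monad on sets; see also~\cite{Mes}. The use of an equaliser to extract generators from a coalgebra comes from Beck's theorem, and is developed under the name of ``basis'' by Jacobs~\cite{Jacobs}. The use of a coalgebra structure as a strictification operator is taken from~\cite[Section~4]{BG}; it has recently been exploited in higher dimensions in~\cite{BL}. We know of no earlier theorem producing generators for the pie algebras of a general class of $2$-monads which do not preserve objectives.

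The paper is arranged as follows. Section~\ref{sec:bases} states and proves the main result, Theorem~\ref{thm:main}. Section~\ref{sec:examples} interprets it over particular bases, and proves in Theorem~\ref{thm:sharp} that the Boolean condition is necessary for internal categories. Section~\ref{sec:closure} concerns colimits. We show there that an algebra with a basis need not lie in the closure of the frees under pie colimits, and that the semiflexible algebras are always the closure of the frees under semiflexible colimits; the latter was left open in~\cite[Section~5]{BG}. In Section~\ref{sec:finitary} we characterise the strongly pie $2$-monads amongst all finitary $2$-monads on $\Cat$, and then their pie algebras. For instance, a category with chosen pullbacks and terminal object is pie just when it is flexible, and just when the chosen operations are jointly injective and well-founded on objects.

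\section{Pie algebras and their bases}\label{sec:bases}

We fix a $2$-monad $T$ with rank on a complete and cocomplete $2$-category $\C$. The $2$-category $\TAlgs$ of strict algebras and strict maps is then complete and cocomplete~\cite{BKP}. We write $F\dashv U$ for the free--forgetful adjunction, and $\epsilon$ for its counit. Maps of algebras, and in particular their sections, are strict unless we say otherwise. By a \emph{lift} of $f$ through $g$ we mean a map $f'$ with $gf'=f$.

A map in a $2$-category is \emph{fully faithful} if it is representably so, and a \emph{surjective equivalence} if it also has a section. It is \emph{objective} if it is orthogonal, in the $\Cat$-enriched sense, to every fully faithful map. Fully faithful maps are stable under pullback and under cotensor with the arrow category. So, in a complete $2$-category, $f\colon X\to Y$ is objective just when each lift of $f$ through a fully faithful $g\colon Z\to Y$ is $sf$ for a unique section $s$ of $g$. We recall from~\cite{BG} that $U$ preserves and reflects fully faithfuls, that $F$ preserves objectives, and that coinserter and coequifier maps are objective. As in~\cite{Lack07}, a \emph{trivial fibration} is an algebra map $g$ for which $Ug$ is a surjective equivalence. These too are stable under pullback.

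The comonad $Q$ on $\TAlgs$ has counit $p$ and comultiplication $\Delta$. Writing $q_A\colon UA\to UQA$ for the map underlying the universal pseudomorphism, we have
\begin{equation}\label{eq:q}
Up_A\circ q_A=1,\qquad U\Delta_A\circ q_A=q_{QA}\circ q_A,\qquad UQf\circ q_A=q_B\circ Uf
\end{equation}
for each $f\colon A\to B$. Each $p_A$ is a trivial fibration, and by~\cite[Lemma~4]{BG} the transpose $FUA\to QA$ of $q_A$ is objective. Consequently:
\begin{equation}\label{eq:lift}
\parbox{0.84\textwidth}{for $k\colon QA\to C$ and fully faithful $g\colon B\to C$, the assignment $k'\mapsto Uk'\circ q_A$ is a bijection from lifts of $k$ through $g$ to lifts of $Uk\circ q_A$ through $Ug$.}
\end{equation}
A \emph{pie structure} on $A$ is a section $a$ of $p_A$ with $\Delta_A\circ a=Qa\circ a$, and $A$ is \emph{pie} if it admits one. We regard $QA$ and $QQA$ as lying over $A$ by way of $p_A$ and $p_Ap_{QA}$; then $\Delta_A$ is a map over $A$, as is $Qa$ for any section $a$ of $p_A$. Given a pie structure $a$, we denote by
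\[
e_a\colon E_a\to UA
\]
the equaliser of $Ua,q_A\colon UA\rightrightarrows UQA$.

We now introduce three notions of freeness. A map $e\colon X\to UA$ is a \emph{basis} for $A$ if its transpose $FX\to A$ is objective. Thus the algebras with a basis are the ``objective quotients of frees'' of~\cite{BG}. We call $e$ a \emph{weak basis} if, for each trivial fibration $g\colon B\to A$, each lift of $e$ through $Ug$ is $Us\circ e$ for a unique section $s$ of $g$. By pullback stability, this says that $FX\to A$ has the unique left lifting property against all trivial fibrations.

For the third notion, let $\mathrm{TF}(A)$ be the full subcategory of the ordinary slice category $\TAlgs/A$ on the trivial fibrations, and $\mathrm{SE}(UA)$ that of $\C/UA$ on the surjective equivalences. Let $\Gamma\colon\mathrm{TF}(A)\to\Set$ send $B\to A$ to its set of sections. A \emph{virtual basis} for $A$ is a functor $\Phi\colon \mathrm{SE}(UA)\to\Set$ together with a natural isomorphism $\Gamma\cong\Phi U$. Every basis is a weak basis, and every weak basis $e$ yields a virtual one, for which $\Phi(Z)$ is the set of lifts of $e$ through $Z\to UA$.

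Two further definitions are needed. We say that $\C$ is \emph{Boolean} if there is an equaliser-preserving functor $\ob$ from its underlying category to a Boolean topos with the following property: for each surjective equivalence $w\colon Z\to X$ and each $f\colon Y\to X$, applying $\ob$ gives a bijection from lifts of $f$ through $w$ to lifts of $\ob f$ through $\ob w$. The set of objects serves for $\Cat$; for the $2$-category of categories, functors and natural isomorphisms; and for $\mathcal V$-$\Cat$, where $\mathcal V$ is complete, cocomplete and symmetric monoidal closed. The set of edges serves for the category-enriched graphs of~\cite[Section~3.3]{BG}. The object of objects serves for $\Cat(\D)$ when $\D$ is a Boolean Grothendieck topos, and so for $[\mathcal G,\Cat]$ when $\mathcal G$ is a small groupoid.

Finally, suppose that $\TAlgs$ has (objective, fully faithful) factorisations. This is automatic when $\C$ is locally presentable. Indeed, $\TAlgs$ is then locally presentable, and its fully faithful maps are those orthogonal to the set of maps $G+G\to\mathbf 2\cdot G$, with $G$ ranging over a small dense subcategory; so~\cite{FK} applies. Write $\C\ff UA$ and $\TAlgs\ff A$ for the full subcategories of the slices on the fully faithful maps; they are closed under limits. The forgetful functor $\TAlgs\ff A\to\C\ff UA$ has a left adjoint $L_A$, which sends $X\to UA$ to the fully faithful part of its transpose $FX\to A$. We denote the induced monad on $\C\ff UA$ by $T_A$.

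\begin{Theorem}\label{thm:main}
Let $T$ be a $2$-monad with rank on a complete and cocomplete $2$-category $\C$, and let $A$ be a $T$-algebra.
\begin{enumerate}[(a)]
\item $A$ is pie if and only if it has a virtual basis.
\item If $\C$ is Boolean, then $A$ is pie if and only if it has a weak basis. More precisely, $e_a$ is a weak basis for each pie structure $a$.
\item If $\TAlgs$ has (objective, fully faithful) factorisations and $T_A$ preserves coreflexive equalisers, then $A$ is pie if and only if it has a basis. More precisely, $e_a$ is a basis for each pie structure $a$.
\end{enumerate}
\end{Theorem}

We take the three clauses in order. Once (a) is known, the ``if'' directions of the other two follow from it.

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Let $\Phi$ be a virtual basis, and identify $\Gamma(B)$ with $\Phi(UB)$ for each $B\in\mathrm{TF}(A)$. A section $s$ of $UB\to UA$ is a morphism $UA\to UB$ of $\mathrm{SE}(UA)$, so we may define
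\[
R(s)=\Phi(s)(1_A)\in\Gamma(B).
\]
If $h\colon UB\to UB'$ lies over $UA$, then $R(hs)=\Phi(h)(R(s))$; hence $R(s)=R(t)$ implies $R(hs)=R(ht)$. If $k\colon B\to B'$ is an algebra map over $A$, then $R(Uk\circ s)=k\circ R(s)$ by naturality. In particular $R(Uk)=k$ for each $k\in\Gamma(B)$.

Put $a=R(q_A)$, a section of $p_A$. Then $R(Ua)=a=R(q_A)$, and taking $h=q_{QA}$ gives $R(q_{QA}\circ Ua)=R(q_{QA}\circ q_A)$. Using~\eqref{eq:q}, we obtain
\begin{align*}
Qa\circ a&=R(UQa\circ q_A)=R(q_{QA}\circ Ua)\\
&=R(q_{QA}\circ q_A)=R(U\Delta_A\circ q_A)=\Delta_A\circ a.
\end{align*}
So $a$ is a pie structure.

Conversely, let $a$ be a pie structure. For $Z\in\mathrm{SE}(UA)$, let $\Phi_a(Z)$ be the set of sections of $Z\to UA$, modulo the equivalence relation generated by
\[
h\circ q_A\sim h\circ Ua\qquad\text{for all $h\colon UQA\to Z$ over $UA$.}
\]
This is functorial in $Z$, and $k\mapsto[Uk]$ is a natural transformation $\Gamma\to\Phi_aU$. We construct an inverse to its component at $g\colon B\to A$. For a section $s$ of $Ug$, there is by~\eqref{eq:lift} a unique $\bar s\colon QA\to B$ over $A$ with $U\bar s\circ q_A=s$. Put $R(s)=\bar s\circ a$.

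We first check that $R$ respects $\sim$. Let $h\colon UQA\to UB$ lie over $UA$, and put $s=h\circ q_A$ and $t=h\circ Ua$. By~\eqref{eq:lift} there is a map $\bar h\colon QQA\to B$ over $A$ with $U\bar h\circ q_{QA}=h$. The maps $\bar h\circ\Delta_A$ and $\bar h\circ Qa$ lie over $A$, and by~\eqref{eq:q} they restrict along $q_A$ to $s$ and $t$ respectively. They are therefore $\bar s$ and $\bar t$, so that
\[
R(s)=\bar h\circ\Delta_A\circ a=\bar h\circ Qa\circ a=R(t).
\]
Now if $s=Uk$ with $k\in\Gamma(B)$, then $\bar s=kp_A$ and so $R(s)=k$. And for any $s$ we have $UR(s)=U\bar s\circ Ua\sim U\bar s\circ q_A=s$. Thus $R$ induces the required inverse.
\end{proof}

Over a Boolean base, we can say exactly which sections are identified in $\Phi_a$.

\begin{Lemma}\label{lem:boolean}
Let $\C$ be Boolean. Let $r\colon Y\to X$ and $w\colon Z\to X$ be surjective equivalences, and $u,v$ sections of $r$ with equaliser $e\colon E\to X$.
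\begin{enumerate}[(i)]
\item Each lift of $e$ through $w$ is $se$ for some section $s$ of $w$.
\item If $s,t$ are sections of $w$ with $se=te$, then there is a map $h\colon Y\to Z$ over $X$ with $hu=s$ and $hv=t$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Fix a section $s_0$ of $w$. The subobject $\ob E$ of $\ob X$ is complemented. For (i), define a section of $\ob w$ by using the given lift on $\ob E$ and $\ob s_0$ on the complement. This is $\ob s$ for a section $s$ of $w$. Now $se$ and the given lift have the same image under $\ob$, and so coincide.

For (ii), the monomorphisms $\ob u$ and $\ob v$ have a common retraction, so their intersection is their equaliser $\ob E$. Their union in $\ob Y$ is thus the pushout $\ob X+_{\ob E}\ob X$. Define a lift of $\ob r$ through $\ob w$ by using $\ob s$ and $\ob t$ on this union, and $\ob(s_0r)$ on its complement. It is $\ob h$ for some $h$ with $wh=r$. The sections $hu$ and $s$ of $w$ have the same image under $\ob$, and so coincide; likewise $hv=t$.
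\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Let $a$ be a pie structure. The assignment $[s]\mapsto s\circ e_a$ is a well-defined function from $\Phi_a(Z)$ to the set of lifts of $e_a$ through $Z\to UA$. Apply Lemma~\ref{lem:boolean} with $r=Up_A$, $u=q_A$ and $v=Ua$: clause (i) shows that this function is surjective, and clause (ii) that it is injective. Composing it with the bijection $\Gamma(B)\cong\Phi_a(UB)$ shows that $e_a$ is a weak basis.
\end{proof}

Observe that, over any base, the pie structure which the proof of (a) produces from a weak basis $e$ is the unique section $a$ of $p_A$ with $Ua\circ e=q_A\circ e$. In particular $e$ factors through $e_a$. It follows that, over a Boolean base, $a\mapsto e_a$ is a bijection between the pie structures on $A$ and the subobjects of $UA$ which are maximal amongst weak bases.

Clause (c) is an immediate consequence of the first assertion in the next result, since $q_A$ and $Ua$ have the common retraction $Up_A$. The argument for that assertion is the familiar one from Beck's theorem, carried out in the slice over $A$.

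\begin{Proposition}\label{prop:beck}
Let $\TAlgs$ have (objective, fully faithful) factorisations, and let $a$ be a pie structure on $A$. Then $e_a$ is a basis if and only if $T_A$ preserves the equaliser $E_a\to UA\rightrightarrows UQA$. If $\C$ is Boolean, then $A$ has a basis if and only if this is so for some pie structure.
\end{Proposition}
\begin{proof}
The equaliser lies in $\C\ff UA$, and $T_A$ preserves it just when $L_A$ does. Since the transposes of $q_A$ and $q_{QA}$ are objective, we have $L_A(UA)=QA$ and $L_A(UQA)=QQA$; and by~\eqref{eq:q}, $L_A(q_A)=\Delta_A$ and $L_A(Ua)=Qa$. The equaliser of these two maps is $a\colon A\to QA$, split by $p_A$ and $p_{QA}$. So $L_A$ preserves our equaliser just when the structure map $g\colon L_A(E_a)\to A$ is invertible, that is, just when $FE_a\to A$ is objective.

Now let $\C$ be Boolean, let $e$ be a basis, and let $a$ be the pie structure it induces. Since $e$ factors through $e_a$, it lifts through $Ug$. So $g$ has a section, and is a trivial fibration. As $e_a$ is a weak basis, there is a section $s$ of $g$ for which $Us\circ e_a$ is the unit $E_a\to UL_A(E_a)$. The universal property of $L_A(E_a)$ gives $sg=1$, whence $g$ is invertible.
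\end{proof}

Let us check that Theorem~\ref{thm:main}(c) contains \cite[Theorem~3]{BG}. Assume the hypotheses of that result, and write $O$ for the coreflection of $\C$ into $\C_d$. It preserves limits and inverts precisely the objectives. A map in $\C\ff UA$ is fully faithful, so the induced functor $O\colon\C\ff UA\to\C_d$ preserves equalisers and is conservative, and hence reflects equalisers. For $X$ in its domain, the maps $T(OX)\to TX\to T_AX$ are objective, giving a natural isomorphism $T_dO\cong OT_A$. Thus $T_A$ preserves coreflexive equalisers because $T_d$ does. So $A$ is pie just when it has a basis; and by~\cite[Proposition~29]{BG}, it has a basis just when $jA$ is free.

We end the section with the promised description of weak bases by strictification.

\begin{Proposition}\label{prop:strictify}
A map $e\colon X\to UA$ is a weak basis if and only if, for each pseudomorphism $f\colon A\rightsquigarrow B$ and invertible $2$-cell $\phi\colon b\cong Uf\circ e$, there is a unique pair consisting of a strict $f'\colon A\to B$ and an invertible algebra $2$-cell $\theta\colon f'\cong f$ with $U\theta\circ e=\phi$.
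\end{Proposition}
\begin{proof}
By~\cite[Section~2]{BKP}, the pseudomorphism $f$ has a pseudolimit $P$ which is preserved by $U$, and whose projections are strict and jointly detect strictness. The projection $P\to A$ is a trivial fibration. Its sections are the pairs $(f',\theta)$, and the lifts of $e$ through it are the pairs $(b,\phi)$. This proves the ``only if'' direction.

For the converse, let $g\colon B\to A$ be a trivial fibration and $b$ a lift of $e$. Since $Ug$ is fully faithful, any section of it underlies a pseudomorphism $f$ with $gf=1$, and there is a unique $\phi\colon b\cong Uf\circ e$ with $Ug\circ\phi=1$. Let $(f',\theta)$ be the corresponding pair. Then $(gf',g\theta)$ and $(1_A,1)$ both correspond to the identity pseudomorphism on $A$ and the identity $2$-cell on $e$. Hence $gf'=1$, and $f'$ is a section extending $b$. Any other such section $s$ carries a $2$-cell $s\cong f$ over the identity; this restricts to $\phi$, and so $s=f'$.
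\end{proof}

\section{Examples and counterexamples}\label{sec:examples}

\subsection{Categories with structure}
Let $T$ be any $2$-monad with rank on $\Cat$. The inclusion $\ob X\to X$ is objective, so that in looking for bases or weak bases we may confine ourselves to sets of objects. Theorem~\ref{thm:main}(b) and Proposition~\ref{prop:strictify} now say the following. An algebra $A$ is pie just when it has a set $X$ of objects such that each pseudomorphism $f$ out of $A$, together with each family of isomorphisms $(b_x\cong fx)_{x\in X}$, extends uniquely to an isomorphism between $f$ and a strict map. The difference between a weak basis and a basis is here only a matter of generation.

\begin{Proposition}
Over $\Cat$, a weak basis $X\subseteq\ob A$ is a basis if and only if no proper full subalgebra of $A$ contains $X$.
\end{Proposition}
\begin{proof}
If $X$ is a basis, then the inclusion of any full subalgebra containing it has a section. Conversely, let $g\colon B\to A$ be fully faithful, with $X$ lifting through it. The functor from $B$ to its full image $I$ has a section. So the composite $TI\to TA\to A$ factors through $g$, and $I$ is a subalgebra. It contains $X$, whence $I=A$. Thus $g$ is a trivial fibration, and the lift extends to a unique section.
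\end{proof}

\subsection{$2$-monads preserving objectives}
When $T$ preserves objectives, our theorem can be put in terms of the algebra of objects $jA$, with no assumption about equalisers. We write $F_d\dashv U_d$ for the free--forgetful adjunction of $T_d$.

\begin{Corollary}
Let $\mathcal G$ be a small groupoid and $T$ an objective-preserving $2$-monad with rank on $[\mathcal G,\Cat]$. An algebra $A$ is pie if and only if there is a map $X\to U_djA$ in $[\mathcal G,\Set]$ such that restriction
\[
T_d\textnormal{-Alg}(jA,M)\to[\mathcal G,\Set](X,U_dM)
\]
is bijective for each $T_d$-algebra $M$ admitting some map $U_djA\to U_dM$.
\end{Corollary}
\begin{proof}
The functor $\ob$ has a right adjoint $\nabla$, forming pointwise chaotic categories. As $\ob\circ\,T\cong T_d\circ\ob$, this lifts to a right adjoint of $j$. For $M$ as in the statement, the projection $A\times\nabla M\to A$ is a trivial fibration, whose sections are the maps $jA\to M$. So if $A$ is pie, we may take $X=\ob E_a$.

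Conversely, taking $M=F_dU_djA$ gives a map $jA\to F_dU_djA$ agreeing on $X$ with the unit. It satisfies the two coalgebra axioms, by uniqueness for $M=jA$ and for $M=(F_dU_d)^2jA$. By~\cite[Proposition~7]{BG}, an algebra $A$ is pie whenever $jA$ is an $F_dU_d$-coalgebra.
\end{proof}

Over $\Cat$ this says that $A$ is pie just when $jA$ is either free, or initial amongst non-empty $T_d$-algebras. That case can also be read off from~\cite{Barr} and~\cite[Proposition~7]{BG}.

\subsection{Internal categories}
We now show that Theorem~\ref{thm:main}(b) does not extend to all bases.

\begin{Theorem}\label{thm:sharp}
For a Grothendieck topos $\D$, the following are equivalent:
\begin{enumerate}[(i)]
\item $\D$ is Boolean;
\item For every $2$-monad with rank on $\Cat(\D)$, every pie algebra has a weak basis.
\end{enumerate}
In particular, for a small category $\J$, the $2$-category $[\J,\Cat]$ has the property in (ii) just when $\J$ is a groupoid.
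\end{Theorem}
\begin{proof}
Theorem~\ref{thm:main}(b) gives (i) $\Rightarrow$ (ii). Suppose that $\D$ is not Boolean. The union of a non-complemented subobject with its negation gives a monomorphism $m\colon E\to X$ which is not invertible, but is dense: every non-zero subobject of $X$ meets $E$. We view $E$ and $X$ as discrete objects of $\C=\Cat(\D)$.

\emph{The $2$-monad.} For $B\in\C$, call an isomorphism $\phi\colon x\to x'$ of $\C(X,B)$ \emph{vertical} if $\phi m$ is an identity. Consider the structure on $B$ which assigns to each $x\colon X\to B$ a vertical isomorphism $\theta_x\colon\pi x\to x$, subject to
\begin{equation}\label{eq:theta}
\theta_{x'}=\phi\circ\theta_x\qquad\text{for each vertical }\phi\colon x\to x'.
\end{equation}
In particular, $\pi x=\pi x'$ for such $x$ and $x'$. The morphisms are the $f$ with $f\theta_x=\theta_{fx}$, and all $2$-cells between them are allowed.

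Vertical isomorphisms and commuting squares form a category $\C(Y,B)$, where $Y$ is the pushout of $I\cdot E\to I\cdot X$ along $I\cdot E\to E$, and $I$ is the free-living isomorphism. By conjugation, $\theta$ extends uniquely to a functor $\C(X,B)\to\C(Y,B)$ which is a section of the codomain functor. So our structure consists of one operation and two equations, with arities in the locally presentable $2$-category $\C$. By the usual method of presentations \cite{Kelly80,KP,Lack10}, it is the structure of an algebra for a $2$-monad $T$ with rank.

\emph{The pie algebra.} Taking $\phi=\theta_x$ in~\eqref{eq:theta} gives $\theta_{\pi x}=1$. So $\pi$ is idempotent. It is natural in the algebra $B$, and hence induced by an idempotent on $FX$. Splitting this yields an algebra $A$ and a map $v\colon X\to UA$ such that maps $A\to B$ correspond, by restriction along $v$, to those $x\colon X\to UB$ with $\pi x=x$. Let $a\colon A\to QA$ correspond to $\pi(q_Av)$. Then $p_Aa$ corresponds to $\pi v=v$, so that $p_Aa=1$. By~\eqref{eq:q}, the maps $\Delta_A\circ a$ and $Qa\circ a$ correspond respectively to
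\[
\pi(q_{QA}\,q_Av)\qquad\text{and}\qquad\pi\bigl(q_{QA}\,\pi(q_Av)\bigr).
\]
These are equal because $q_{QA}\theta_{q_Av}$ is a vertical isomorphism. Thus $A$ is pie.

\emph{Test algebras.} The discrete object $X$ is an algebra, with every $\theta_x$ an identity. Let $c\colon A\to X$ correspond to $1_X$. For a split epimorphism $w\colon P\to X$ in $\D$, let $\tilde P$ be the internal category with objects $P$ and morphisms $P\times_XP$. The category $\C(X,\tilde P)$ is an equivalence relation, in which $x$ and $x'$ are vertically isomorphic just when $wx=wx'$ and $xm=x'm$. Choosing a representative of each vertical isomorphism class makes $\tilde P$ into an algebra, and $\tilde P\to X$ into a trivial fibration. The lifts of $c$ through it correspond to those sections of $w$ which are chosen representatives.

Suppose that $n\colon N\to UA$ were a weak basis, and let $\nu\colon\ob N\to X$ be the action on objects of $Uc\circ n$. Then, for each $w$, the lifts of $c$ would be in bijection with the lifts of $\nu$ through $w$.

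First take $P=X+_EX$. All sections of $w$ agree on $E$, so exactly one of them is a chosen representative. Hence $\nu$ has exactly one lift. It therefore equalises the two coprojections $X\rightrightarrows P$, and so factors through $m$.

Next take $P=E+X$ or $P=X+X$. Two maps $x,x'\colon X\to P$ which agree on $E$ induce the same decomposition of $X$ into two summands, by density. If also $wx=wx'$, then $x=x'$, since $w$ is monic on each summand of $P$. So every $\theta_x$ in $\tilde P$ is an identity. Each section $x$ of $w$ is thus an algebra map $X\to\tilde P$, and the corresponding lift of $c$ is $xc$. We conclude that, for both these $P$, the assignment $x\mapsto x\nu$ is a bijection from sections of $w$ to lifts of $\nu$.

Now $\nu$ has a lift landing in the first summand of $E+X$; write it as $x\nu$ with $x$ a section. Then $(m+1)x$ and the first coprojection are sections of $X+X\to X$ which agree after composition with $\nu$. They are therefore equal. So $x$ lands in the summand $E$, and $m$ is invertible. This contradiction proves that $A$ has no weak basis.

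The last assertion follows since $[\J,\Cat]\cong\Cat([\J,\Set])$, and $[\J,\Set]$ is Boolean just when $\J$ is a groupoid.
\end{proof}

We have not determined which bases other than those of the form $\Cat(\D)$ enjoy the property in (ii); for these, we know only that being Boolean is sufficient.

\section{Closure properties}\label{sec:closure}

For objective-preserving $2$-monads on presheaf $2$-categories, the algebras with a basis are the closure of the frees under pie colimits~\cite[Proposition~31]{BG}. Without that hypothesis, each morphism we adjoin may create new objects, to which further morphisms must then be attached. This suggests allowing infinitely many stages. For a $2$-monad on $[\N,\Cat]$, with $\N$ a set, define an \emph{iterated pie presentation} of $A$ to be a chain $A_0\to A_1\to\cdots$ with colimit $A$ in which $A_0$ is free on a discrete object, and each $A_k\to A_{k+1}$ is the coinserter of two maps, or the coequifier of two $2$-cells, whose domain is free on a discrete object.

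\begin{Proposition}\label{prop:chain}
Let $\N$ be a set and $T$ a finitary $2$-monad on $[\N,\Cat]$. An algebra has a basis if and only if it has an iterated pie presentation.
\end{Proposition}
\begin{proof}
Objective maps are closed under composition of chains, which gives one direction. For the other, we use the small object argument. Start with an objective map $f_0\colon A_0\to A$, where $A_0$ is free on a discrete object, and suppose $f_k\colon A_k\to A$ constructed. If $k$ is even, form the coinserter which adjoins a morphism $x\to y$ for each pair of objects $x,y$ of $A_k$ and each morphism $f_kx\to f_ky$ of $A$. If $k$ is odd, form the coequifier which identifies each parallel pair of morphisms identified by $f_k$. In both cases we obtain $f_{k+1}\colon A_{k+1}\to A$ extending $f_k$.

Since $U$ preserves filtered colimits, the induced map $f_\omega$ from the colimit to $A$ is full and faithful. It is also objective, since $f_0$ and the map from $A_0$ to the colimit are. So it is invertible.
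\end{proof}

The passage to a colimit cannot be avoided, even for a $2$-monad free on one operation.

\begin{Proposition}\label{prop:notpiecolimit}
There is a finitary $2$-monad on $\Cat$ having an algebra with a basis which is not in the closure of the frees under pie colimits.
\end{Proposition}
\begin{proof}
Let $\mathbb L$ be the free category on an endomorphism, and let a $T$-algebra be a category $B$ with a functor $h\colon[\mathbb L,B]\to B$. The initial algebra is empty. Let $M$ have the natural numbers as objects, with a group $\{1,u_k\}$ of order two at each $k$, and no other morphisms. Make it an algebra by putting $h(1_k)=k$ and $h(u_k)=k+1$, and sending all morphisms of $[\mathbb L,M]$ to identities. The objects $0,\dots,k$, together with all their morphisms except $u_k$, form a subalgebra $M_k$.

Factorise the map $F1\to M$ picking out $0$ as an objective $F1\to A$ followed by a fully faithful $A\to M$. Then $A$ has a basis. If $k$ is in the image of $A$, then so is $u_k$, and hence so is $k+1$. So $A\to M$ is surjective on objects.

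Let $H$ be the chaotic category on two objects, with $h$ constant, and let $\chi(B)\geqslant1$ be the number of algebra maps $B\to H$. We have $\chi(FX)=2^{|\ob X|}$, and $\chi$ takes coproducts to products. As $H\to1$ is fully faithful, $\chi(B)=\chi(B')$ whenever there is an objective map $B\to B'$. Let $\mathcal P$ be the class of algebras $B$ such that:
\begin{itemize}
\item if $\chi(B)=1$, then $B$ is empty;
\item if $\chi(B)=2$, then every map $B\to M$ has finite image.
\end{itemize}
Since $\chi(A)=2$, the algebra $A$ is not in $\mathcal P$. The frees are in $\mathcal P$, because a functor from a one-object category to $M$ lands in some $M_k$. The class is closed under coproducts, because a product of non-zero cardinals is at most $2$ only when all the factors, save possibly one equal to $2$, are $1$.

Finally, let $i\colon B\to B'$ be a coinserter or coequifier map with $B\in\mathcal P$, so that $\chi(B')=\chi(B)$. If $B$ is empty, then so is the domain of the defining data, and hence so is $B'$. If $\chi(B)=2$ and $f\colon B'\to M$, choose $k$ exceeding every object in the image of $fi$. The inclusion $M_k\to M$ is faithful, and full on the objects below $k$. So the cocone which determines $f$ factors through $M_k$, whence so does $f$. Thus $\mathcal P$ is closed under pie colimits.
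\end{proof}

We turn to the semiflexible algebras. In~\cite[Proposition~26]{BG} these are shown to be the closure of the frees under bicolimits, and the question is then raised whether semiflexible colimits would do instead. They do, under our standing hypotheses alone.

\begin{Theorem}
The semiflexible $T$-algebras are the closure of the free algebras in $\TAlgs$ under semiflexible colimits.
\end{Theorem}
\begin{proof}
By~\cite[Proposition~23]{BG}, the semiflexibles contain the frees and are closed under semiflexible colimits. Conversely, let $A$ be semiflexible, so that $p_A$ is an equivalence in $\TAlgs$. Let $D\colon\J\to\TAlgs$ be the inclusion of the full sub-$2$-category on
\[
FUA,\qquad FUFUA,\qquad QA,\qquad FUQA.
\]
Three of these are free, and $QA$ is a pie colimit of frees~\cite{Lack02}. The weight $W=\TAlgs(D\thg,A)$ is equivalent in $[\J^{\mathrm{op}},\Cat]$ to the representable at $QA$. It is therefore semiflexible, since the semiflexibles are closed under equivalence~\cite[Theorem~4.7]{BKP}. It remains to show that the tautological cocone exhibits $A$ as $W\star D$. As $\TAlgs$ has cotensors, we need only check the one-dimensional universal property.

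Let $\phi\colon W\to\TAlgs(D\thg,B)$ be $2$-natural. By naturality, $\phi(\epsilon_A)$ coequalises $\epsilon_{FUA}$ and $FU\epsilon_A$, and so is $f\epsilon_A$ for a unique $f\colon A\to B$. Since $U\epsilon_A$ has a section, every $1$-cell and $2$-cell from a free algebra to $A$ factors through $\epsilon_A$. Hence $\phi$ is given by composition with $f$ at the three free objects. If $x$ is a $1$-cell or $2$-cell from $QA$ to $A$, then $\phi(x)\epsilon_{QA}=\phi(x\epsilon_{QA})=fx\epsilon_{QA}$. Since $U\epsilon_{QA}$ has a section, $\phi(x)=fx$, as required.
\end{proof}

\section{Finitary $2$-monads}\label{sec:finitary}

In this last section we apply Theorem~\ref{thm:main}(c) twice: to the $2$-monad whose algebras are the finitary $2$-monads on $\Cat$, and then to the pie algebras so found. In neither case are objectives preserved in general.

Let $\N$ be a set of representatives for the finitely presentable categories, and call an object of $[\N,\Cat]$ a \emph{signature}. The $2$-functor $Z\colon\Mndf\to[\N,\Cat]$ which evaluates a finitary $2$-monad at each $n\in\N$ has a left adjoint $K$, and is finitarily $2$-monadic; see~\cite{KP,Lack99} and~\cite[Section~6]{Lack07}. Adapting the terminology of~\cite{BG}, we call a finitary $2$-monad \emph{strongly pie} or \emph{strongly flexible} if it is pie or flexible as a $ZK$-algebra. A map in $\Mndf$ is fully faithful just when its components at $\N$ are, and then all its components are, by passage to filtered colimits. We shall also use that each $2$-monad $S$ on $\Cat$ has a finitary coreflection $S_f\to S$, which is invertible at each $n\in\N$; see~\cite[Section~5]{Lack10}.

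A discrete signature $\Sigma$ is a set of symbols $\sigma$ with arities $n_\sigma\in\N$. A $K\Sigma$-algebra is a category $A$ with functors $\sigma_A\colon[n_\sigma,A]\to A$. Given such an $A$ and a function $X\to\ob A$, we define inductively a set $W(\Sigma,X,A)$ of \emph{terms}, each having a \emph{value} in $\ob A$:
\begin{itemize}
\item Each element of $X$ is a term, whose value is its image in $\ob A$;
\item If $\sigma\in\Sigma$, if $x\colon n_\sigma\to A$ is a functor, and if $t_i$ is a term with value $x(i)$ for each object $i$ of $n_\sigma$, then $\sigma(x;(t_i)_i)$ is a term with value $\sigma_A(x)$.
\end{itemize}
An induction on terms shows that $W$ preserves equalisers in the variable $X$, and likewise in the variable $\Sigma$ for maps respecting the operations on $A$. Indeed, two relabellings agree on a term just when they agree on every label occurring in it.

By a \emph{set of operations} for a finitary $2$-monad $T$ we mean a discrete signature $\Sigma$ with a map $\Sigma\to ZT$. It makes each $T$-algebra, and in particular each $Tm$, into a $K\Sigma$-algebra. Our first result is the counterpart, for arbitrary finitely presentable arities, of~\cite[Theorem~34 and Proposition~36]{BG}.

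\begin{Theorem}\label{thm:monads}
For a finitary $2$-monad $T$ on $\Cat$, the following are equivalent:
\begin{enumerate}[(i)]
\item $T$ is strongly pie;
\item Some set of operations is a basis for $T$;
\item $T$ has an iterated pie presentation as a $ZK$-algebra;
\item There is a set of operations $\Sigma$ such that, for each $m\in\N$, each object of $Tm$ is the value of exactly one term in $W(\Sigma,\ob m,Tm)$.
\end{enumerate}
The sets of operations in (ii) and (iv) are the same.
\end{Theorem}

Condition (iii) says that the structure of a $T$-algebra may be specified by giving basic operations and then, repeatedly, natural transformations between derived operations and equations between derived transformations. For the algebras themselves we have:

\begin{Theorem}\label{thm:algebras}
Let $T$ be a strongly pie finitary $2$-monad on $\Cat$, with basis $\Sigma$. For a $T$-algebra $A$, the following are equivalent:
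\begin{enumerate}[(i)]
\item $A$ is pie;
\item $A$ is flexible;
\item $A$ has a basis, or equally an iterated pie presentation;
\item The function $\sum_{\sigma\in\Sigma}\ob[n_\sigma,A]\to\ob A$ sending $(\sigma,x)$ to $\sigma_A(x)$ is injective, and the relation on $\ob A$ given by $x(i)\prec\sigma_A(x)$ is well-founded.
\end{enumerate}
In this case the objects not of the form $\sigma_A(x)$ constitute a basis, and $A$ has exactly one pie structure.
\end{Theorem}

The proofs depend on computing the relevant monads $T_A$, which we do in three lemmas. We use throughout that taking objects gives an equivalence $\Cat\ff A\simeq\Set/\ob A$.

\begin{Lemma}\label{lem:terms}
Let $A$ be a $K\Sigma$-algebra and $X\to A$ a functor. If $(K\Sigma)X\to B\to A$ is the (objective, fully faithful) factorisation of its transpose, then $\ob B\cong W(\Sigma,\ob X,A)$ over $\ob A$.
\end{Lemma}
\begin{proof}
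The map $B\to A$ is initial amongst fully faithful algebra maps equipped with a lift of $X\to A$. For a fully faithful functor $Y\to A$, a lift of any functor into $A$ is the same thing as a lift of its action on objects. So to make $Y$ into an algebra over $A$ is to choose an object over $\sigma_A(x)$ for each $\sigma$, each $x\colon n_\sigma\to A$ and each family of objects $y_i$ over $x(i)$. The algebra maps over $A$ are those preserving these choices. The initial such structure under $\ob X$ is the set of terms.
\end{proof}

\begin{Lemma}\label{lem:termmonad}
Let $\Sigma$ be a set of operations for $T$, and let $K\Sigma\to S'\to T$ be the (objective, fully faithful) factorisation in $\Mndf$. Then $\ob S'm\cong W(\Sigma,\ob m,Tm)$ over $\ob Tm$ for each $m\in\N$, naturally in $\Sigma$.
\end{Lemma}
\begin{proof}
Write $P=K\Sigma$. For each category $C$, factorise $PC\to TC$ in $\Algs{P}$ as an objective $i_C\colon PC\to SC$ followed by a fully faithful $w_C\colon SC\to TC$. Let $\eta_C\colon C\to SC$ be the restriction of $i_C$ along the unit. We write $(\thg)^\dagger$ for Kleisli extension. Given $f\colon C\to SD$, orthogonality yields a unique $P$-algebra map $f^\dagger\colon SC\to SD$ with
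\[
f^\dagger\circ\eta_C=f\qquad\text{and}\qquad w_D\circ f^\dagger=(w_Df)^\dagger\circ w_C.
\]
As $w_D$ is fully faithful, the second equation determines an extension of $f\mapsto f^\dagger$ to $2$-cells. The laws $\eta^\dagger=1$ and $(g^\dagger f)^\dagger=g^\dagger f^\dagger$ follow from uniqueness, and all the Kleisli laws hold on $2$-cells because $w$ is faithful. So $S$ is a $2$-monad and $w$ is a monad map. So too is $i$, since $P$-algebra maps out of $PC$ are determined by their restrictions to $C$.

Let $P\to R\to T$ be any factorisation in $\Mndf$ whose second part is fully faithful. For each $C$, orthogonality gives a unique $P$-algebra map $k_C\colon SC\to RC$ over $TC$ commuting with the units. By uniqueness again, $k_Df^\dagger=(k_Df)^\dagger k_C$, so that $k$ is a monad map under $P$ and over $T$. It restricts to a map $S_f\to R$. Any map $S_f\to R$ under $P$ and over $T$ has the components $k_m$ at $m\in\N$, and so is equal to this one.

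Thus $P\to S_f\to T$ is the initial factorisation with fully faithful second part, and $S'\cong S_f$. Lemma~\ref{lem:terms} now describes $\ob S'm=\ob Sm$. The map induced by a morphism of sets of operations preserves variables and operations, and so acts by relabelling.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:monads}]
By Lemma~\ref{lem:termmonad}, the monad $(ZK)_T$ on $[\N,\Cat]\ff ZT\simeq[\N,\Set]/\ob ZT$ sends $\Sigma$ to the family of sets $W(\Sigma,\ob m,Tm)$. It therefore preserves equalisers. So Theorem~\ref{thm:main}(c) gives (i) $\Leftrightarrow$ (ii), since any basis may be replaced by its discrete signature of objects. Proposition~\ref{prop:chain} gives (ii) $\Leftrightarrow$ (iii). Finally, $\Sigma$ is a basis just when the fully faithful map $S'\to T$ of Lemma~\ref{lem:termmonad} is invertible. This is so just when it is bijective on objects at each $m\in\N$, which is (iv).
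\end{proof}

\begin{Lemma}\label{lem:restrict}
If $\Sigma$ is a basis for $T$, then for each $T$-algebra $A$ the restriction functor $\TAlgs\ff A\to\Algs{K\Sigma}\ff A$ is an isomorphism.
\end{Lemma}
\begin{proof}
We use endomorphism $2$-monads, as in~\cite{Dubuc,KP}. A diagram $Y\colon\mathbb D\to\Cat$ has a codensity $2$-monad, with $\End(Y)(C)=\int_d[[C,Y_d],Y_d]$. Monad maps $T\to\End(Y)$ correspond to liftings of $Y$ to $\TAlgs$, and similarly for $K\Sigma$.

Suppose that $Y$ is a chain of fully faithful functors ending at $A$. A natural transformation between the $A$-components of two objects of $\End(Y)(C)$ lifts uniquely, and compatibly, to each of the other components. So the projection $\End(Y)_f\to\End(A)_f$ is fully faithful, and $K\Sigma\to T$ is orthogonal to it. Thus each lifting of $Y$ to $K\Sigma$-algebras which is the given one at $A$ comes from a unique lifting to $T$-algebras which is the given one at $A$. Taking chains $Y_0\to A$ shows that our functor is bijective on objects. Taking chains $Y_0\to Y_1\to A$ shows that it is full, and it is clearly faithful.
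\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algebras}]
By Lemmas~\ref{lem:terms} and~\ref{lem:restrict}, the monad $T_A$ on $\Cat\ff A\simeq\Set/\ob A$ is $X\mapsto W(\Sigma,X,A)$, which preserves equalisers. So (i) $\Leftrightarrow$ (iii), by Theorem~\ref{thm:main}(c) and Proposition~\ref{prop:chain}. Moreover, $X\to\ob A$ is a basis just when the value function $W(\Sigma,X,A)\to\ob A$ is bijective.

If it is bijective, then each functor $x\colon n_\sigma\to A$ admits exactly one family of terms $(t_i)$. The inductive definition of terms then gives a bijection
\[
X+\sum_{\sigma\in\Sigma}\ob[n_\sigma,A]\cong\ob A,
\]
and identifies $\prec$ with the relation of being an immediate subterm. So (iv) holds, and $X$ is the set of objects not of the form $\sigma_A(x)$. Conversely, if (iv) holds and $X$ is this set, induction along $\prec$ shows that each object is the value of exactly one term. Thus (iii) $\Leftrightarrow$ (iv).

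Clearly (i) $\Rightarrow$ (ii). If $A$ is flexible, then a section of $p_A$ is an algebra map $A\to QA$ which is injective on objects and on morphisms. The cofree coalgebra $QA$ is pie, and so satisfies (iv). Both parts of (iv) pass to subalgebras, whence (ii) $\Rightarrow$ (iv).

Finally, for any pie structure $a$, the full subcategory $E_a$ is a basis by Theorem~\ref{thm:main}(c). Its set of objects is therefore the set $X$ above. So $a$ is the unique section of $p_A$ agreeing with $q_A$ on $X$.
\end{proof}

Consider, for example, categories with chosen limits of some given finitely presentable shapes. A right adjoint to the diagonal $C\to[n,C]$ consists of an operation $\lim\colon[n,C]\to C$, natural transformations from $x$ to the limit of the constant diagram at $x$ and from $\lim D$ to each $D(i)$, and equations between derived transformations. So the corresponding $2$-monad is strongly pie, with the limit operations as a basis. We conclude that a category with chosen pullbacks and terminal object is pie, or equally flexible, just when the following three conditions hold. Distinct cospans have distinct chosen pullback objects; none of these is the chosen terminal object; and there is no infinite sequence of objects in which each is the chosen pullback of a cospan having the next as a vertex.

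The identification of pie algebras with those having a basis extends from the strongly pie $2$-monads to all those which are cofibrant over signatures.

\begin{Corollary}
If $T$ is a strongly flexible finitary $2$-monad on $\Cat$, then a $T$-algebra is pie if and only if it has a basis, if and only if it has an iterated pie presentation.
\end{Corollary}
\begin{proof}
As $T$ is strongly flexible, there are monad maps $i\colon T\to T'$ and $r\colon T'\to T$ with $ri=1$ and $T'$ strongly pie. For a $T$-algebra $A$, put $A'=r^*A$, so that $i^*A'=A$. Restriction along $r$ and $i$ exhibits $\TAlgs\ff A$ as a retract of $\Algs{T'}\ff A'$ over $\Cat\ff A$. Hence $T_A$ is a retract of $T'_{A'}$. The latter preserves equalisers by the preceding proof, and so $T_A$ does too. Now apply Theorem~\ref{thm:main}(c) and Proposition~\ref{prop:chain}.
\end{proof}

\end{document}
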